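\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{cor}{Corollary}

\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Theo}{\operatorname{Th}}
\newcommand{\str}[1]{\langle #1\rangle}
\newcommand{\vk}{\varkappa}
\newcommand{\s}{\sigma}
\newcommand{\f}{\varphi}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Automorphism groups and second-order logic]
{Why does the automorphism group \\ of a free abelian group
know set theory?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Tolstykh's theorem that the
automorphism group of a free abelian group of infinite rank $\vk$
interprets the full second-order theory of $\vk$, uniformly in $\vk$.
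The proof uses only linear algebra and one transfinite induction.
\end{abstract}

\maketitle

\section*{Introduction}

Shelah \cite{Sh76} showed in 1976 that the endomorphisms of a free
algebra of sufficiently large infinite rank $\vk$ form a semigroup which
interprets $\Theo_2(\vk)$, the full second-order theory of a set of
cardinality $\vk$. He asked in which varieties the automorphisms alone
suffice; see also \cite[Problem 3.14]{Sh00}. Tolstykh gave positive
answers for vector spaces \cite{ToGL} and for abelian groups
\cite{ToAb}, among other varieties. Bunina and Mikhalev \cite{BM}
obtained related results for automorphism groups of free modules over
certain rings in which $2$ is invertible.

Our subject is the main result of \cite{ToAb}: if $A$ is free abelian
of infinite rank, then $\Aut A$ interprets $\Theo_2(|A|)$, uniformly
in $A$. The original proof, the only one known to us, starts from a
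canonical form for involutions. It defines in turn several classes of
involutions, the transvections, the summands of rank or corank one, and
the congruence subgroup of level two. The last step uses the bounded
generation theorem of Carter and Keller. A lifting theorem of Bryant and
Macedonska then identifies the quotient with the general linear group of
$A/2A$. Second-order logic enters only at the end, through a citation of
\cite[Theorem 11.4]{ToGL}, which rests on a long reconstruction of
projective geometry.

The proof below needs none of these results. In Section 1 we observe
that a group of transvections attached to one reflection is already a
copy of $A$ or of its dual. The centralizer of the reflection acts on
it, and sums of four such actions give all endomorphisms. Reducing
modulo $2$, we obtain a vector space of dimension $|A|$ together with
its endomorphism ring. In Section 2 we obtain second-order logic in this
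structure without defining a basis. A single operator, built from
well-founded trees, defines a chain of $|A|$ subspaces, and every
function on the chain is coded by two endomorphisms.

Several ingredients are borrowed. Working modulo $2$ is the idea of
\cite{ToAb}. So is the test in Lemma \ref{refl}, which is applied there
to diagonalizable involutions only. Lemma \ref{split} is a fragment of
the canonical form of Hua and Reiner \cite{HR}; compare
\cite[Theorem 1.1]{ToAb}. The use of pairs of reflections with a common
eigenspace goes back to Mackey, Rickart and Dieudonn\'e; see
\cite[Section 0]{ToGL}. Writing a matrix as a sum of a few invertible
ones is a well-known device, cf.\ \cite{He}. The operator in Lemma
\ref{tree} is the linear analogue of multiplication by $p$ in Walker's
groups $P_\beta$ \cite{Wa}, and the filtration used there is that by Ulm
height. The same trees occur in \cite[Section 4]{ES}. The conclusion of
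Section 2 is known from \cite{Sh76,ToGL}; it is the route to it that we
believe to be new.

\section{Definability of a vector space and its endomorphisms}

Throughout, $A$ is a free abelian group of infinite rank $\vk$, so that
$|A|=\vk$, and $G=\Aut A$. We write $x^g=gxg^{-1}$, and denote by $x^G$
and $C(x)$ the conjugacy class and the centralizer of $x$ in $G$. A star
denotes the dual of a free abelian group or of a vector space, and also
the adjoint of a linear map. An involution is an element of order
exactly two.

We say that $\mathcal M$ interprets $\mathcal N$ \emph{with definable
parameters} if some formula $\chi(\bar p)$ is satisfiable in
$\mathcal M$, and fixed formulas interpret a copy of $\mathcal N$ over
every tuple satisfying $\chi$. A sentence $\theta$ about $\mathcal N$
then translates into a sentence
$\forall\bar p\,(\chi(\bar p)\to\theta'(\bar p))$ about $\mathcal M$.
None of our formulas will depend on $\vk$.

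A \emph{reflection} is an automorphism
$$
x\mapsto x-2f(x)v,\qquad\text{where } v\in A,\ f\in A^*,\ f(v)=1.
$$
It inverts $v$ and fixes the complement $\ker f$ pointwise, so the
reflections form one conjugacy class. They are congruent to $1$ modulo
$2$. Any involution $\s\equiv1\pmod 2$ of a free abelian group is
diagonalizable, since $(1-\s)/2$ is an idempotent endomorphism.

\begin{Lem}\label{split}
Let $\s\ne-1$ be an involution of a free abelian group $F$. Then
$F=P\oplus Q$, where $P$ and $Q$ are $\s$-invariant, $P$ has rank two,
and $\s|_P$ has matrix
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ in some
basis. In particular, $\s|_P$ and $-\s|_P$ are conjugate in $\Aut P$.
\end{Lem}

\begin{proof}
This is clear for diagonalizable $\s$, so let $\s\not\equiv1\pmod2$.
The image of $1-\s$ is free, hence $F=F^+\oplus B$ with
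$F^+=\ker(1-\s)$. The map $1+\s$ takes values in $F^+$ and is nonzero
modulo $2$. Thus $b+\s b\in F^+\setminus2F^+$ for some member $b$ of a
basis of $B$. Adding $y\in F^+$ to $b$ adds $2y$ to $b+\s b$. After such
a change we may assume that the coordinates of $b+\s b$ in a basis of
$F^+$ are zeros and ones, not all zero. Then $b+\s b$ belongs to a basis
of $F^+$, so $\{b,\s b\}$ extends to a basis of $F$. Choose $f\in F^*$
with $f(b)=1$ and $f(\s b)=0$. The map
$$
x\mapsto f(x)\,b+f(\s x)\,\s b
$$
is a projection onto $P=\str{b,\s b}$ which commutes with $\s$. Let $Q$
be its kernel.
\end{proof}

\begin{Lem}\label{refl}
Let $\s\in G$ be a non-central involution. Then $\s$ or $-\s$ is a
reflection if and only if all involutions in $\s^G\s^G$ are conjugate.
\end{Lem}

\begin{proof}
The set $\s^G\s^G$ does not change when $\s$ is replaced by $-\s$.

Suppose that the product of two reflections $r,s$ is an involution. Then
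they are distinct and commute. So $s$ preserves both eigen-subgroups of
$r$ and is diagonalizable on each. It follows that $rs$ inverts two
members of a basis and fixes the rest. All such automorphisms are
conjugate.

Now suppose that neither $\s$ nor $-\s$ is a reflection, and take
$A=P\oplus Q$ as in Lemma \ref{split}. Changing the sign of $\s$ on $P$
gives a conjugate of $\s$. Hence $\s^G\s^G$ contains the involution
$\delta$ which is $-1$ on $P$ and $1$ on $Q$. If $\s|_Q\ne\pm1$, apply
Lemma \ref{split} to $Q$ and change the sign on both summands of rank
two. This gives an involution in $\s^G\s^G$ whose $(-1)$-subgroup has
rank four. If $\s|_Q=\pm1$, we may assume that $\s|_Q=1$. Not being a
reflection, $\s$ then acts as a transposition on a basis of $A$. Its
product with a disjoint transposition is an involution in $\s^G\s^G$
which is not congruent to $1$ modulo $2$. In neither case is the new
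involution conjugate to $\delta$.
\end{proof}

Fix $r\in G$ such that $r$ or $-r$ is a reflection, and let
$A=\str e\oplus H$ be its decomposition into eigen-subgroups. Then
$C(r)=\{\pm1\}\times\Aut H$, acting on the two summands separately. For
$h\in H$ and $\f\in H^*$ define $u_h,u^\f\in G$ by
$$
u_he=e+2h,\quad u_hx=x;\qquad
u^\f e=e,\quad u^\f x=x+2\f(x)e\qquad(x\in H).
$$
The $u_h$ form a subgroup $T\cong H$, and the $u^\f$ form a subgroup
$T'\cong H^*$. Conjugation by $(\varepsilon,\gamma)\in C(r)$ acts on
these subgroups by
\begin{equation}\label{action}
h\mapsto\varepsilon\gamma h,\qquad
\f\mapsto\varepsilon\f\gamma^{-1}.
\end{equation}

\begin{Lem}\label{transv}
The set
$$
U=\{rs: s\in r^G,\text{ and } srs^g\in r^G\text{ for all }g\in C(r)\}
$$
equals $T\cup T'$. If $1\ne u\in U$, then $U\cap C(u)$ is whichever of
$T$ and $T'$ contains $u$.
\end{Lem}

\begin{proof}
Replacing $r$ by $-r$ does not change $U$, so let $r$ be a reflection.
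Consider a reflection $s\colon x\mapsto x-2f(x)v$. Write $v=ke+h$ with
$h\in H$, and put $\f=f|_H$.

If $\f=0$ or $h=0$, then $kf(e)=1$, and we may assume that $k=f(e)=1$.
Then $rs=u_{-h}$ in the first case and $rs=u^\f$ in the second. Every
$h$, respectively every $\f$, occurs in this way, so $rT$ and $rT'$
consist of reflections. For $s=ru$ with $u\in T\cup T'$ and for
$g\in C(r)$, we have $srs^g=ruu^g\in rT\cup rT'$. Thus
$T\cup T'\subseteq U$.

If $\f\ne0$ and $h\ne0$, choose $g\in C(r)$ which fixes $e$ and makes
$h,gh$ linearly independent. Then $v,e,gv$ are independent. Let $x$ be
fixed by $srs^g$, and put $y=s^gx$. Then $sx=ry$, that is,
$$
sx-x=(ry-y)+(y-x).
$$
The three differences are multiples of $v$, $e$ and $gv$ respectively,
so all of them vanish. Therefore $x\in H\cap\ker f=\ker\f$, which has
corank two in $A$. So $srs^g$ is not a reflection, and $rs\notin U$.

For the last assertion, note that $u_hu^\f x-u^\f u_hx=4\f(x)h$ for
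$x\in H$. Hence no nontrivial element of $T$ commutes with a nontrivial
element of $T'$.
\end{proof}

Let $V$ be a vector space of dimension $\vk$ over the two-element field.
We regard $(V,\End V)$ as a two-sorted structure, with addition of
vectors and application of endomorphisms to vectors.

\begin{Prop}\label{space}
The group $G$ interprets $(V,\End V)$ with definable parameters.
\end{Prop}

\begin{proof}
Take $r$ as above and $1\ne u\in U$. By Lemmas \ref{refl} and
\ref{transv} these are first-order conditions on $(r,u)$. Let $N$ be the
quotient of the abelian group $U\cap C(u)$ by its subgroup of squares.
Identifying $V$ with $H/2H$, we have $N\cong V$ if $u\in T$, and
$N\cong H^*/2H^*\cong V^*$ if $u\in T'$. Let $E$ be the set of
endomorphisms of $N$ of the form
$$
x\mapsto x^{g_1}x^{g_2}x^{g_3}x^{g_4},\qquad g_1,\dots,g_4\in C(r).
$$
The structure $(N,E)$ is interpreted in $G$ over $r,u$.

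Every endomorphism of $V$ lifts to the free group $H$. Every
endomorphism of $H\cong H\oplus H$ is a sum of four automorphisms:
$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}a&1\\1&0\end{pmatrix}+
\begin{pmatrix}0&-1\\-1&d\end{pmatrix}+
\begin{pmatrix}1&b\\0&1\end{pmatrix}+
\begin{pmatrix}-1&0\\c&-1\end{pmatrix}.
$$
So, by \eqref{action}, $(N,E)$ is isomorphic to $(V,\End V)$ if
$u\in T$, and to $(V^*,\{a^*:a\in\End V\})$ if $u\in T'$.

It remains to exclude the second case by a first-order condition. For
$t\in E$ and $x\in N$ consider the subspace
\begin{equation}\label{orbit}
[x]_t=\{ax: a\in E,\ at=ta\}.
\end{equation}
We require that \emph{every $[x]_t$ be the kernel of a member of $E$}.
This holds in the first case, since every subspace of $V$ is a kernel.

In the second case take a basis $v_{n,\alpha}$ ($n\in\Z$, $\alpha<\vk$)
of $V$, and let $d$ be the shift $v_{n,\alpha}\mapsto v_{n+1,\alpha}$.
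Let $t=d^*$, and let $x$ be the coordinate functional of $v_{0,0}$. Then
$[x]_t=\{x\circ a: ad=da\}$. Taking for $a$ a power of $d$ combined with
a permutation of the second index, we see that $[x]_t$ contains every
coordinate functional. If $[x]_t=\ker b^*$, this forces $b=0$ and
$[x]_t=V^*$. But when $ad=da$, the value
$(x\circ a)(v_{n,0})=x(d^nav_{0,0})$ is zero for all but finitely many
$n$. Hence $[x]_t\ne V^*$, and the requirement fails.
\end{proof}

\section{Definability of a long chain of subspaces}

We now work in $(V,\End V)$. We may quantify over subspaces, since they
are the kernels of endomorphisms. A subspace has dimension $\vk$ exactly
when it is the image of an injective endomorphism, so this property is
first-order. Note also that $|V|=\vk$.

Let $t\in\End V$ and let $R$ be a subspace. Write $[x]$ for the subspace
$[x]_t$ of \eqref{orbit}, with $E=\End V$. Clearly $y\in[x]$ if and only
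if $[y]\subseteq[x]$. Put
$$
X=\{[x]:0\ne x\in R\},\qquad
L_i=\{x\in R:[x]=i\}\quad(i\in X).
$$
Thus $X$ is a definable quotient of $R\setminus\{0\}$, with classes
$L_i$. Call the pair $(t,R)$ \emph{admissible} if
\begin{itemize}
\item[(a)] $X$ is linearly ordered by inclusion;
\item[(b)] each $L_i\cup\{0\}$ contains a subspace of dimension $\vk$;
\item[(c)] each subspace which meets every $L_i$ has dimension $\vk$.
\end{itemize}
Admissibility is a first-order property.

\begin{Lem}\label{tree}
There is an admissible pair.
\end{Lem}

\begin{proof}
Index a basis of $V$ by the symbols
$$
(\xi;\alpha_0,\dots,\alpha_n),\qquad\text{where }\xi<\vk,\quad n\ge0,
\quad\vk>\alpha_0>\dots>\alpha_n.
$$
Call the vectors $(\xi;\alpha)$ \emph{roots}, and let $R$ be their span.
Let $t$ annihilate the roots and delete the last ordinal of every other
basis vector. For $0\ne x\in R$ let $\mu(x)$ be the least $\alpha$ such
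that some root $(\xi;\alpha)$ occurs in $x$. We claim that for nonzero
$x,y\in R$
\begin{equation}\label{height}
y\in[x]\iff\mu(x)\le\mu(y).
\end{equation}

Let $(\xi;\alpha)$ occur in $x$, with $\alpha=\mu(x)$, and let
$(\eta;\beta)$ be any root with $\beta\ge\alpha$. Consider the linear
map given by
$$
(\xi;\alpha,\alpha_1,\dots,\alpha_n)\mapsto
(\eta;\beta,\alpha_1,\dots,\alpha_n)\qquad(n\ge0)
$$
and vanishing on all other basis vectors. It commutes with $t$ and sends
$x$ to $(\eta;\beta)$. So the subspace $[x]$ contains all these roots,
and hence every $y$ with $\mu(y)\ge\mu(x)$.

For the converse, let $V_\gamma$ be spanned by the basis vectors whose
last ordinal is at least $\gamma$. Then
$$
V_0=V,\qquad V_{\gamma+1}=tV_\gamma,\qquad
V_\lambda=\bigcap_{\gamma<\lambda}V_\gamma\quad\text{for limit }\lambda.
$$
By induction, an endomorphism commuting with $t$ preserves every
$V_\gamma$. Therefore $[x]\subseteq V_{\mu(x)}$, and \eqref{height}
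follows.

By \eqref{height}, condition (a) holds and the sets $L_i$ are the $\vk$
fibres of $\mu$. For fixed $\alpha$, the span of the roots
$(\xi;\alpha)$ witnesses (b). A subspace meeting all the fibres has
$\vk$ elements, which gives (c).
\end{proof}

\begin{Lem}\label{code}
Let $(t,R)$ be any admissible pair. Then $|X|=\vk$, and for every
function $F\colon X\to X$ there are $a,b\in\End V$ such that
\begin{equation}\label{fun}
F(i)=\min\{[bz]: z\in V,\ [az]=i\}\qquad(i\in X),
\end{equation}
the minimum being taken with respect to inclusion.
\end{Lem}

\begin{proof}
We have $|X|\le|V|=\vk$. Applying (c) to the span of a set of
representatives of the $L_i$, we get $|X|\ge\vk$.

Observe that for nonzero $x,y\in R$
\begin{equation}\label{ultra}
[y]\subsetneq[x]\quad\Longrightarrow\quad[x+y]=[x].
\end{equation}
Indeed, $x+y$ is a nonzero element of $R\cap[x]$. By (a), one of the
subspaces $[x+y]$ and $[y]$ contains the other, and so contains $x$.
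This one cannot be $[y]$.

Using (b), choose for each $i\in X$ a basis $(w_{ij})_{j\in X}$ of a
subspace contained in $L_i\cup\{0\}$. A nonempty finite sum of distinct
vectors $w_{ij}$ lies in $L_m$, where $m$ is the largest first index
that occurs. To see this, collect the terms with the same first index
$i$, whose sum lies in $L_i$, and apply \eqref{ultra} repeatedly.

Now take a basis $(z_j)_{j\in X}$ of $V$ and put
$$
az_j=w_{jj},\qquad bz_j=w_{F(j),j}.
$$
A nonzero $z\in V$ has the form $\sum_{j\in J}z_j$ with $J$ finite and
nonempty, and then
$$
[az]=\max J,\qquad[bz]=\max F(J).
$$
So $[az]=i$ implies $i\in J$ and $[bz]\supseteq F(i)$. Equality holds
for $z=z_i$.
\end{proof}

\begin{Th}[Tolstykh]\label{main}
For free abelian groups $A$ of infinite rank, $\Theo_2(|A|)$ is
interpretable in the first-order theory of $\Aut A$, uniformly in $A$.
That is, there is a computable map $\theta\mapsto\widehat\theta$ from
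second-order sentences in the language of equality to first-order
sentences in the language of groups such that, for every such $A$,
$$
|A|\models\theta\iff\Aut A\models\widehat\theta.
$$
\end{Th}

\begin{proof}
Let $(t,R)$ be admissible. The pairs $(a,b)$ for which \eqref{fun}
defines a function $X\to X$ form a definable set. By Lemma \ref{code}
they code all such functions, and $|X|=\vk$. In view of Lemma
\ref{tree}, $(V,\End V)$ therefore interprets, with definable
parameters, a set $X$ of cardinality $\vk$ together with all functions
$X\to X$ and their evaluation.

Since $|X^n|=|X|$, and every subset of $X$ is the fixed-point set of a
function, every $n$-ary relation on $X$ has the form
$$
\{(F_1(i),\dots,F_n(i)): i\in X,\ F_0(i)=i\}
$$
for suitable $F_0,\dots,F_n\colon X\to X$. So quantifiers over relations
can be replaced by quantifiers over these functions. This turns $\theta$
into a first-order sentence about $(V,\End V)$, and Proposition
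\ref{space} turns that sentence into $\widehat\theta$.
\end{proof}

\begin{cor}
For free abelian groups $A_1$ and $A_2$ of infinite rank,
$\Aut A_1\equiv\Aut A_2$ if and only if
$\Theo_2(|A_1|)=\Theo_2(|A_2|)$.
\end{cor}

\begin{proof}
Theorem \ref{main} gives the implication from left to right. For the
converse, let $S$ be an infinite set. Second-order logic can express
that an operation $+$ makes $S$ a torsion-free abelian group, that a
subset $B$ is equinumerous with $S$ and lies in no proper subgroup, and
that every map $B\to S$ extends to an endomorphism. Such pairs $(+,B)$
exist, and each makes $S$ a free abelian group of rank $|S|$. A
first-order sentence about $\Aut(S,+)$ becomes a second-order sentence
about $S$ when its variables are taken to range over the additive
bijections of $S$ and the pair $(+,B)$ is quantified existentially. This
translation does not depend on $S$.
\end{proof}

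\end{document}
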